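# Distances to subspaces of $L_{-p}$: sharp estimates for $\ell_q^n$ and for general normed spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koldobsky proved that $\ell_q^n$, $2<q\le\infty$, embeds in $L_{-p}$ exactly when $n-3\le p<n$. We show that, for all $0<p<n$, the Banach–Mazur distance from $\ell_q^n$ to the spaces that embed in $L_{-p}$ equals $(n/(p+1))^{1/2-1/q}$ up to absolute constants. For $p\le n-3-\varepsilon$ this distance stays away from 1 uniformly in the dimension. The largest distance among all $n$-dimensional normed spaces is of order $\min(\sqrt n,n/p)$. Finally, embedding in $L_{-p}$ implies embedding in $L_{-p'}$ in all dimensions only if $p'/p$ is an integer. In particular, the classes of $k$-intersection bodies do not increase with $k$.

## 1. Introduction

A *homogeneous space* $B=(\mathbb R^n,\|\cdot\|)$ is given by an even, continuous, 1-homogeneous function that is positive off the origin. Koldobsky [8] defined embedding of such spaces in $L_{-p}$, $0<p<n$, and showed that it amounts to positive definiteness of the distribution $\|x\|^{-p}$. For an integer $p=k$, the unit balls of these spaces are the $k$-intersection bodies [10]. The main result of [8] (Theorems 3 and 4 there) is that, for $n\ge3$ and $2<q\le\infty$,
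$$\ell_q^n\ \text{ embeds in }L_{-p}\quad\Longleftrightarrow\quad p\ge n-3. \tag{1}$$
It was later shown that every $n$-dimensional normed space embeds when $p\ge n-3$ [10, Corollary 4.9]. The correlation inequality for stable vectors that was derived from (1) has been extended to all symmetric convex sets [2], by means of Royen's Gaussian correlation inequality.

We ask by how much embedding fails below $n-3$. Let $d_p(B)$ be the Banach–Mazur distance from $B$ to the $n$-dimensional homogeneous spaces that embed in $L_{-p}$.

The closest earlier results are of two kinds. Kalton and Koldobsky [6] proved that a normed space that embeds in $L_{-p}$ is isomorphic to a subspace of $L_{1/2}$, with a constant depending on $p$. Through cotype, this settles the order of the distance from $\ell_q^n$ when $p$ is fixed and the approximating space is normed. Estimates uniform in $k$ concern the outer volume ratio distance to the smaller class of *generalized* $k$-intersection bodies. That distance is at most $\sqrt{n/k}$ times a logarithmic factor [11]. Haddad [5] gave a lower bound $c\sqrt{n/(k\log n)}$ for certain random bodies, and the work of Tao [17], combined with [4], removes the logarithm.

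Section 2 contains the comparison inequality behind our lower estimates. In Section 3 we prove that, with absolute constants and for all $0<p<n$, $2\le q\le\infty$,
$$c\Big(\frac n{p+1}\Big)^{\frac12-\frac1q}\le d_p(\ell_q^n)\le C\Big(\frac n{p+1}\Big)^{\frac12-\frac1q}.$$

In Section 4 we show that $d_p(\ell_q^n)\ge1+c(q,\varepsilon)$ for $q>2$ and $p\le n-3-\varepsilon$. Thus the cube is an $(n-3)$-intersection body, but it stays a fixed distance away from all $(n-4)$-intersection bodies as $n\to\infty$.

In Section 5 we prove that the maximum of $d_p(B)$ over $n$-dimensional normed spaces is of order $\min(\sqrt n,n/p)$. For $p=\sqrt n$ this exceeds both the value for the cube and the bound $\sqrt{n/p}$ mentioned above by a factor of order $n^{1/4}$.

The exponents in (1) form an interval. Whether the classes of $k$-intersection bodies always increase with $k$ is posed as an open problem in [11]. E. Milman [13] proved the inclusion when one index divides the other, and the reverse inclusions are known to fail [19, 7]. In Section 6 we show that divisibility is necessary in high dimensions, even for convex bodies.

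## 2. Positive definite distributions and comparison of random vectors

We write $|x|$ for the Euclidean norm and $\phi_X$ for the characteristic function of a random vector $X$. The letters $c,C$ denote positive absolute constants, and $n\ge2$.

For $0<p<n$, let $\mathcal P_p$ be the set of even continuous functions $f:\mathbb R^n\setminus\{0\}\to(0,\infty)$ that are homogeneous of degree $-p$ and positive definite as distributions. This set contains $|x|^{-p}$, and it is closed under sums and invertible linear changes of variables. So $d_p(B)$ is the infimum of those $D$ for which some $f\in\mathcal P_p$ satisfies
$$D^{-p}\|x\|^{-p}\le f(x)\le\|x\|^{-p}. \tag{2}$$
By the Bochner–Schwartz theorem, $f\in\mathcal P_p$ is the Fourier transform of a symmetric tempered measure $\mu\ge 0$. Hence, for every non-degenerate centered Gaussian vector $G$,
$$\mathbb Ef(x+G)=\int\cos\langle x,\xi\rangle\,\phi_G(\xi)\,d\mu(\xi). \tag{3}$$

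**Lemma 1.** *Let $f\in\mathcal P_p$, let $G$ be a standard Gaussian vector, and put $f_\varepsilon(x)=\mathbb Ef(x+\varepsilon G)$. Then $f_\varepsilon$ is the Fourier transform of a finite symmetric measure $\mu_\varepsilon\ge0$. For $x\ne0$ we have $f_\varepsilon(x)\to f(x)$ as $\varepsilon\to0$, and $f_\varepsilon(x)\le Mf(x)$ with $M$ independent of $x$ and $\varepsilon$.*

*Proof.* The first claim follows from (3). The function $f$ is comparable to $|x|^{-p}$. So on the event $|x+\varepsilon G|\ge|x|/2$ the variable $f(x+\varepsilon G)$ is bounded by a constant times $f(x)$, and the contribution of this event tends to $f(x)$. On the complement $|\varepsilon G|>|x|/2$. Bounding the Gaussian density there, we see that the complement contributes at most a constant times
$$|x|^{-p}(|x|/\varepsilon)^n\exp(-|x|^2/8\varepsilon^2).$$
Both remaining claims follow. ∎

For integer exponents, parts (i) and (ii) of the next lemma are in [13].

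**Lemma 2.** *Let $f\in\mathcal P_p$.*

*(i) If $k\in\mathbb N$ and $kp<n$, then $f^k\in\mathcal P_{kp}$. Hence $d_{kp}(B)\le d_p(B)$.*

*(ii) The restriction of $f$ to a subspace $E$ with $\dim E>p$ is positive definite. Hence $d_p(E)\le d_p(B)$ for such subspaces of $B$.*

*(iii) The function $f(x)e^{-|x|^2/2}$ has a non-negative Fourier transform.*

*Proof.* The continuous functions $f_\varepsilon^k$, $f_\varepsilon|_E$ and $f_\varepsilon e^{-|x|^2/2}$ are positive definite. By Lemma 1 and dominated convergence, they converge as distributions to the three functions in question. ∎

**Proposition 1.** *Let $B$ be an $n$-dimensional homogeneous space and $0<p<n$. Let $W,Y$ be independent symmetric random vectors in $\mathbb R^n$ such that $W$ has a density, $\mathbb E\|W\|^{-p}<\infty$, and*
$$0\le\phi_W(2\xi)\le\phi_W(\xi)\phi_Y(\xi),\qquad \xi\in\mathbb R^n. \tag{4}$$
*If $A$ is an event determined by $Y$ with $\mathbb P(A^c)\le2^{-p-1}$, then*
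$$d_p(B)^p\ \ge\ 2^{-p-1}\,\frac{\mathbb E\|W\|^{-p}}{\mathbb E\big(\|W+Y\|^{-p}1_A\big)}.$$

*Proof.* Let $f\in\mathcal P_p$ satisfy (2), and put $u(y)=\mathbb Ef(W+y)$. Since $\phi_W\ge0$,
$$\mathbb Ef_\varepsilon(W+y)=\int\cos\langle y,\xi\rangle\,\phi_W(\xi)\,d\mu_\varepsilon(\xi)\le\mathbb Ef_\varepsilon(W).$$
Fatou's lemma on the left and dominated convergence on the right give $u(y)\le u(0)<\infty$. In particular, $\mathbb Ef(W+Y)<\infty$.

Integrating (4) against $\mu_\varepsilon$ gives $\mathbb Ef_\varepsilon(W+Y)\ge\mathbb Ef_\varepsilon(2W)$. By dominated convergence and homogeneity, $\mathbb Eu(Y)\ge2^{-p}u(0)$. The event $A^c$ contributes at most $2^{-p-1}u(0)$ to the left side. Therefore
$$\mathbb E\big(\|W+Y\|^{-p}1_A\big)\ge\mathbb E\big(u(Y)1_A\big)\ge2^{-p-1}u(0)\ge2^{-p-1}D^{-p}\,\mathbb E\|W\|^{-p}.\qquad∎$$

The upper estimates come from integration along rays, as in [8, Theorem 2].

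**Lemma 3.** *Let $1\le p<n$. Let $g\ge0$ be an even, continuous, integrable, log-concave, positive definite function on $\mathbb R^n$ with $g(0)=1$. Then*
$$f(x)=p\int_0^\infty t^{p-1}g(tx)\,dt$$
*belongs to $\mathcal P_p$, and $f^{-1/p}$ is a norm.*

*Proof.* Ball's theorem [1] says that $f^{-1/p}$ is a norm for every even log-concave $g$ with $0<\int g<\infty$. For a test function $\varphi\ge0$, Fubini's theorem gives
$$\int f\hat\varphi=p\int_0^\infty t^{p-1}\int g(tx)\hat\varphi(x)\,dx\,dt\ge0.\qquad∎$$

## 3. The distance from $\ell_q^n$, $2\le q\le\infty$, to subspaces of $L_{-p}$

In Proposition 1 we shall use a bounded vector $W$, since a Gaussian one would lose a logarithm when $q$ is large. Its coordinates have the density $\frac32(1-|x|)_+^2$, whose characteristic function is $w(t)=6(t-\sin t)/t^3>0$.

**Lemma 4.** *For all real $t$, $\ w(2t)\le w(t)\big(1-\frac1{14}\min(t^2,1)\big)$.*

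*Proof.* For $t>0$, the Cauchy–Schwarz inequality gives
$$1-\frac{w(2t)}{w(t)}=\frac{3t-4\sin t+\sin t\cos t}{4(t-\sin t)}=\frac{\int_0^t(1-\cos s)^2\,ds}{2\int_0^t(1-\cos s)\,ds}\ge\frac12\Big(1-\frac{\sin t}t\Big).$$
If $t\le1$, then $1-\sin t/t\ge t^2/6-t^4/120\ge t^2/7$. If $t\ge1$, then $\sin t/t\le\sin1<6/7$. ∎

**Lemma 5.** *There is an absolute constant $C_0$ such that, for every $2\le q<\infty$, some even, continuous, log-concave, positive definite function $h$ on $\mathbb R$ satisfies*
$$\exp(-C_0t^2-4|2t|^q)\le h(t)\le\exp(-|t|^q).$$

*Proof.* Let $\rho(t)=e^{-|t|^q}$ and $\mathbf 1=(1,1,1,1)$. Put
$$H(t)=(\rho*\rho*\rho*\rho)(4t)=\int\exp(-\|s+t\mathbf 1\|_q^q)\,ds_1ds_2ds_3,$$
where $s_4=-s_1-s_2-s_3$. The function $h=H/H(0)$ is log-concave, and it is positive definite because $\hat\rho^{\,4}\ge0$.

Take $s,s'$ with coordinate sum zero. The coordinates of $(s-s')/2+t\mathbf 1$ have mean $t$, so Clarkson's inequality gives
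$$\tfrac12\|s+t\mathbf 1\|_q^q+\tfrac12\|s'-t\mathbf 1\|_q^q\ge\Big\|\frac{s+s'}2\Big\|_q^q+4|t|^q.$$
By the Prékopa–Leindler inequality, $H(t)=\sqrt{H(t)H(-t)}\le e^{-4|t|^q}H(0)$. This proves the upper estimate.

Let $v$ be the measure of $\{s:\|s\|_\infty\le1\}$ in the integral above. Since $\|\rho\|_\infty=1$, $\|\rho\|_1\le2$ and $\|\rho'\|_1=2$, we have $ve^{-4}\le H(0)\le8$ and $|H''|\le128$. Hence there are absolute constants $C,t_0>0$ with $h(t)\ge1-Ct^2\ge e^{-2Ct^2}$ for $|t|\le t_0$. For $|t|\ge t_0$, integration over $\|s\|_\infty\le t_0$ gives $h(t)\ge\frac18vt_0^3\exp(-4|2t|^q)$. A large enough $C_0$ serves in both cases. ∎

**Theorem 1.** *For all $0<p<n$ and $2\le q\le\infty$,*
$$\frac1{85}\Big(\frac n{p+1}\Big)^{\frac12-\frac1q}\le d_p(\ell_q^n)\le C\Big(\frac n{p+1}\Big)^{\frac12-\frac1q}.$$
*In the upper estimate the approximating space can be chosen normed.*

*Proof.* *The lower estimate.* We first show that
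$$d_p(\ell_q^n)\ge\tfrac1{85}(n/p)^{1/2-1/q},\qquad p\ge1. \tag{5}$$
This is trivial if $n<448p$. Otherwise put $\delta=16p/n\le1/28$ and $a=(7\delta)^{-1/2}\ge2$.

Let $W$ have independent coordinates with characteristic function $w$. Its density is bounded, so $\mathbb E\|W\|_q^{-p}<\infty$. Let $Y$ have independent symmetric coordinates, equal to $0$ with probability $1-\delta$ and to $\pm a$ otherwise. Then
$$1-\phi_{Y_i}(t)=\delta(1-\cos at)\le\min(\delta a^2t^2/2,\,2\delta)\le\tfrac1{14}\min(t^2,1),$$
and Lemma 4 gives (4).

Let $A$ be the event that $Y$ has at least $8p$ non-zero coordinates. The expected number is $16p$, so Chernoff's bound gives $\mathbb P(A^c)\le e^{-2p}\le2^{-p-1}$. Since $|W_i|\le1$, we always have $\|W\|_q\le n^{1/q}$, while $\|W+Y\|_q\ge\frac a2p^{1/q}$ on $A$. By Proposition 1,
$$d_p(\ell_q^n)\ge\frac a8\Big(\frac pn\Big)^{1/q}=\frac1{8\sqrt{112}}\Big(\frac np\Big)^{1/2-1/q}.$$
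This proves (5). If $p<1$, apply (5) to a multiple $kp\in[1,1+p)$ and use Lemma 2(i).

*The upper estimate.* For $p<1$ the Euclidean norm suffices. Let $p\ge1$ and $q<\infty$, and apply Lemma 3 to $g(x)=\prod_ih(x_i)$, with $h$ from Lemma 5. If $\|x\|_q=1$, then
$$f(x)\le\Gamma(1+p/q)\le(2p)^{p/q},$$
because $\Gamma(1+s)\le(1+s)^s$ for $s>0$.

Put $t_1=\frac12p^{1/q}(p/n)^{1/2-1/q}$. Since $|x|\le n^{1/2-1/q}$, we have $t_1^2|x|^2\le p$, and also $(2t_1)^q\le p$. So $g(tx)\ge e^{-(C_0+4)p}$ for $0\le t\le t_1$, and
$$f(x)\ge(e^{-C_0-4}t_1)^p.$$
The two bounds on $f$ give $d_p(\ell_q^n)\le C(n/p)^{1/2-1/q}$. The constant does not depend on $q$, so the case $q=\infty$ follows by taking $q$ large. ∎

## 4. A dimension-free gap below the exponent $n-3$

When $p$ is comparable to $n$, Theorem 1 does not separate $d_p(\ell_q^n)$ from 1. We do this by reducing the question to one dimension. The obstruction there is the one behind Koldobsky's second derivative test [9].

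Fix $2<q\le\infty$. Let $Z_1,Z_2,\dots$ be independent, with density $\rho$ proportional to $e^{-|t|^q}$, or uniform on $[-1,1]$ if $q=\infty$. For real $m>0$, let $R_m>0$ be independent of them, with density proportional to $r^{m-1}e^{-r^2/2}$.

**Lemma 6.** *If $m>3$, the characteristic function of $R_mZ_1$ takes a negative value.*

*Proof.* The density $v(x)=\mathbb E\big(R_m^{-1}\rho(x/R_m)\big)$ of $R_mZ_1$ is bounded and continuous. Suppose that $\hat v\ge0$. Then $\hat v$ is integrable, and Fourier inversion with Fatou's lemma gives
$$\liminf_{x\to0}\frac{v(0)-v(x)}{x^2}\ge\frac1{4\pi}\int t^2\hat v(t)\,dt>0.$$
Choose $2<s<\min(q,m-1)$. Then $\rho(0)-\rho(x)\le\rho(0)|x|^s$ for all $x$, and $\mathbb ER_m^{-1-s}<\infty$. Hence $v(0)-v(x)=O(|x|^s)$, a contradiction. ∎

**Theorem 2.** *For $2<q\le\infty$ and $\varepsilon>0$ there is $c(q,\varepsilon)>0$ such that $d_p(\ell_q^n)\ge1+c(q,\varepsilon)$ for all $n$ and all $0<p\le n-3-\varepsilon$.*

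*Proof.* We may assume $\varepsilon\le1/2$. Suppose that $d_p(\ell_q^n)\to1$ along a sequence of admissible pairs $(n,p)$; we omit the index of the sequence. Note that $n\ge4$.

By Lemma 2(i), any $p<1/4$ may be replaced by a multiple in $[1/4,1/2]$. By Lemma 2(ii), $n$ may then be replaced by $\lceil p+3+\varepsilon\rceil$. So we can assume that $p\ge1/4$, that $m=n-p\in[3+\varepsilon,5]$, and that $m\to m_0$. Choose functions $f\in\mathcal P_p$ satisfying (2) for the norm $\|\cdot\|_q$, with $D\to1$.

Suppose that $n$ is constant along a subsequence. Then $p\to p_0\in(0,n-3)$ and, by dominated convergence, $f\to\|x\|_q^{-p_0}$ as distributions. This contradicts (1). Hence $n\to\infty$.

Let $X$ have density proportional to $f(x)e^{-|x|^2/2}$. In polar coordinates $X=R_m\theta$, where $\theta$ is independent of $R_m$ and has density proportional to $f$ on the sphere. Let $Z=(Z_1,\dots,Z_n)$. Its density is a function of $\|\cdot\|_q$, so $Z/|Z|$ has density proportional to $\|\cdot\|_q^{-n}$ on the sphere (compare [14]). On the sphere $n^{-1/2}\le\|x\|_q\le1$, and so
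$$D^{-n}n^{-5/2}\le f(x)\|x\|_q^n\le1.$$
It follows that, for every Borel set $S$,
$$\mathbb P(\theta\in S)\le D^nn^{5/2}\,\mathbb P(Z/|Z|\in S)=e^{o(n)}\,\mathbb P(Z/|Z|\in S). \tag{6}$$

Fix $t\in\mathbb R$. Put $\sigma^2=\mathbb EZ_1^2$, $\ \psi_m(s)=\mathbb E\cos(sR_m)$, and
$$F(x)=\frac1n\sum_{i=1}^n\psi_m(t\sigma\sqrt n\,x_i).$$
By Lemma 2(iii),
$$\mathbb EF(\theta)=\frac1n\sum_{i=1}^n\mathbb E\cos(t\sigma\sqrt n\,X_i)\ge0. \tag{7}$$
We have $|\psi_m|\le1$ and $|\psi_m'|\le\mathbb ER_m\le\sqrt5$. Since $\sum|Z_i|\le\sqrt n\,|Z|$,
$$\Big|F(Z/|Z|)-\frac1n\sum_{i=1}^n\psi_m(tZ_i)\Big|\le\sqrt5\,|t|\,\Big|\sigma-\frac{|Z|}{\sqrt n}\Big|.$$
Apply Hoeffding's inequality to the variables $\psi_m(tZ_i)$, and the Cramér–Chernoff bound to the variables $Z_i^2$, which have finite exponential moments. For each $\eta>0$, the event
$$|F(Z/|Z|)-\mathbb E\psi_m(tZ_1)|>\eta$$
then has probability exponentially small in $n$. By (6), the bounded variables $F(\theta)-\mathbb E\psi_m(tZ_1)$ tend to zero in probability. Now (7) gives $\mathbb E\cos(tR_{m_0}Z_1)\ge0$. As $t$ was arbitrary and $m_0>3$, this contradicts Lemma 6. ∎

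If $d\ge1+c$, then $d-1\ge\frac c{1+c}d$. So Theorems 1 and 2 combine into the following quantitative form of (1).

**Corollary 1.** *If $2<q\le\infty$ and $0<p\le n-3-\varepsilon$, then*
$$c'(q,\varepsilon)\Big(\frac n{p+1}\Big)^{\frac12-\frac1q}\le d_p(\ell_q^n)-1\le C\Big(\frac n{p+1}\Big)^{\frac12-\frac1q},$$
*where $c'(q,\varepsilon)>0$. With $\varepsilon=1$ this covers every integer $p$ for which $\ell_q^n$ does not embed in $L_{-p}$.*

## 5. The normed spaces farthest from subspaces of $L_{-p}$

Let $B_m=\ell_\infty^m(\ell_1^m)$ be the space of $m\times m$ matrices with the norm $\|x\|=\max_j\sum_k|x_{jk}|$. The inequalities of Kwapień and Schütt [12] show that $B_m$ is far from subspaces of $L_1$, by comparing matrices concentrated on one row with matrices spread over all rows. Inequality (8) below makes such a comparison on the Fourier side.

**Lemma 7.** *For $m\ge2$ and $0<p<m^2$, $\ d_p(B_m)\ge10^{-4}\min(m,m^2/p)$.*

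*Proof.* It suffices to prove that $d_p(B_m)\ge m^2/(5000p)$ for $p\ge m$. The case $p<m$ then follows from Lemma 2(i), applied with a multiple of $p$ in $[m,2m)$. We may also assume $p\le m^2/16$, since otherwise the bound is trivial. Put $r=\lceil16p/m\rceil$ and $\tau=r/m$. Then $\tau\le1$ and $16p\le rm\le17p$.

Let $W$ have independent entries, each a difference of two independent gamma variables with shape $\tau$ and scale 1. Thus
$$\phi_W(\xi)=\prod_{j,k}(1+\xi_{jk}^2)^{-\tau}.$$
The gamma density is decreasing, so $\mathbb P(|W_{jk}|\le s)=O(s^\tau)$ and $\mathbb P(\|W\|\le s)=O(s^{rm})$ as $s\to0$. Hence $\mathbb E\|W\|^{-p}<\infty$. The $\ell_1$-norm of each row has mean at most $2r$. By Markov's inequality and independence, $\mathbb P(\|W\|\le4r)\ge2^{-m}\ge2^{-p}$. Therefore
$$\mathbb E\|W\|^{-p}\ge(8r)^{-p}.$$

To define $Y$, choose a set $S$ of $r$ rows uniformly at random, and set the other rows to zero. Fill the rows of $S$ with independent entries that vanish with probability $1/4$ and otherwise have the density $\frac14e^{-|x|/2}$. Such an entry has the characteristic function
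$$\kappa(t)=\frac14+\frac34\cdot\frac1{1+4t^2}=\frac{1+t^2}{1+4t^2}.$$
Each row belongs to $S$ with probability $\tau$. By Jensen's inequality for the exponential function,
$$\phi_Y(\xi)=\mathbb E\prod_{j\in S}\prod_k\kappa(\xi_{jk})\ge\prod_{j,k}\kappa(\xi_{jk})^\tau=\frac{\phi_W(2\xi)}{\phi_W(\xi)}. \tag{8}$$
So (4) holds.

Let $T$ be the support of $Y$, let $N$ be its cardinality, and put $A=\{N\ge rm/2\}$. By Hoeffding's inequality, $\mathbb P(A^c)\le e^{-rm/8}\le2^{-p-1}$.

Condition on $W$, $S$ and $T$, with $N\ge rm/2$. The restriction $V$ of $W+Y$ to $T$ has density at most $4^{-N}$ on $\mathbb R^N$. Hence
$$\mathbb P(\|V\|_1\le s)\le4^{-N}\frac{(2s)^N}{N!}\le\Big(\frac{2s}N\Big)^N,$$
and so
$$\mathbb E\|V\|_1^{-p}\le\frac N{N-p}\Big(\frac2N\Big)^p\le2\Big(\frac4{rm}\Big)^p.$$
As $T$ meets at most $r$ rows, $\|W+Y\|\ge\|V\|_1/r$. Thus $\mathbb E(\|W+Y\|^{-p}1_A)\le2(4/m)^p$, and Proposition 1 gives
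$$d_p(B_m)\ge2^{-1-2/p}\frac m{32r}\ge\frac m{256r}\ge\frac{m^2}{5000p}.\qquad∎$$

The new part of the next theorem is the lower estimate. The upper estimate combines John's theorem with known properties of the radial mean bodies of Gardner and Zhang [3]. That these bodies give subspaces of $L_{-p}$ was shown by Langharst, Manui and Zvavitch [20]. We include the short argument.

**Theorem 3.** *For $0<p<n$, with the supremum taken over all $n$-dimensional normed spaces,*
$$c\min\Big(\sqrt n,\frac np\Big)\le\sup_Bd_p(B)\le\min\Big(\sqrt n,\frac{2en}p\Big).$$

*Proof.* Put $m=\lfloor\sqrt n\rfloor\ge\sqrt n/2$. The lower estimate is trivial if $m=1$ or $p\ge m^2$. Otherwise it follows from Lemmas 7 and 2(ii), applied to any $n$-dimensional normed space containing $B_m$.

John's theorem gives $d_p(B)\le\sqrt n$, which also settles the case $p<1$. Let $p\ge1$, let $K$ be the unit ball of $B$, and apply Lemma 3 to
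$$g(x)=\frac{(1_K*1_K)(2x)}{\operatorname{vol}K}.$$
If $\|x\|\le1$, then $K\cap(K+2x)\supset x+(1-\|x\|)K$. Hence $(1-\|x\|)_+^n\le g(x)\le1_K(x)$. For $\|x\|=1$ and $t=p/(n+p)$ we get
$$1\ge f(x)\ge t^p(1-t)^n\ge(t/e)^p.$$
So $d_p(B)\le e(n+p)/p\le2en/p$. ∎

## 6. Embedding in $L_{-p}$ is not monotone in $p$

The orders of magnitude in Theorems 1 and 3 are monotone in $p$, but our proofs could change the exponent only by integer factors. We show that Lemma 2(i) cannot be extended to any other factor.

We use two classical facts. The first is Bernstein's theorem in several variables: a smooth function $\Phi$ on $(0,\infty)^k$ with $(-1)^{|\alpha|}\partial^\alpha\Phi\ge0$ for all $\alpha$ is the Laplace transform of a positive measure on $[0,\infty)^k$. See Scott and Sokal [16], who study this property for powers of polynomials. The second is the Pringsheim–Landau theorem: a finite endpoint of the interval of convergence of the Laplace transform of a positive measure on $\mathbb R$ is a singular point of the transform [18, Chapter II, §5].

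The first lemma adapts Schoenberg's argument for radial functions [15].

**Lemma 8.** *Let $\Phi$ be positive and continuous on $[0,\infty)^k\setminus\{0\}$, smooth on $(0,\infty)^k$, and homogeneous of degree $-\beta<0$. Suppose that $\Phi(|x_1|^2,\dots,|x_k|^2)$ is a positive definite distribution on $(\mathbb R^d)^k$ for arbitrarily large $d$. Then, on $(0,\infty)^k$, $\Phi$ is the Laplace transform of a positive measure.*

*Proof.* Let $G_1,\dots,G_k$ be independent standard Gaussian vectors in $\mathbb R^d$, and put $\zeta_i=|G_i|^2/d$. By (3), for $s\in(0,\infty)^k$,
$$\Phi_d(s):=\mathbb E\Phi(s_1\zeta_1,\dots,s_k\zeta_k)=\int\exp\Big(-\sum_is_i|\xi_i|^2/2d\Big)\,d\mu_d(\xi)$$
with $\mu_d\ge0$. So every forward difference of $\Phi_d$ of order $j$ in coordinate directions, multiplied by $(-1)^j$, is non-negative.

As $d\to\infty$, $\zeta_i\to1$ in probability. Moreover, $\Phi(s)\le Ms_1^{-\beta}$ for some $M$, and $\mathbb E\zeta_1^{-2\beta}$ stays bounded. By uniform integrability, $\Phi_d\to\Phi$ pointwise. The sign conditions pass to the differences of $\Phi$, hence to its derivatives, and Bernstein's theorem applies. ∎

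**Lemma 9.** *Let $p>0$, let $\lambda>0$ be a non-integer, and put $k=\lceil\lambda\rceil+1$. The function*
$$\Psi(y)=\Big(\frac1k\sum_{i=1}^ky_i^{-p/2}\Big)^\lambda$$
*does not coincide, on any non-empty open subset of $(0,\infty)^k$, with the Laplace transform of a positive measure on $\mathbb R^k$.*

*Proof.* Suppose that $\Psi(y)=\int e^{-\langle y,t\rangle}d\nu(t)$ near $y^0$, and take any $y^1\in(0,\infty)^k$. Restrict both sides to the line $y^0+z(y^1-y^0)$. The left side is real analytic near $[0,1]$, and the right side is the Laplace transform in $z$ of a finite positive measure. They agree near $z=0$, and hence on the part of $[0,1]$ interior to the interval of convergence. By the Pringsheim–Landau theorem, that interval has no endpoint in $[0,1]$. So the representation holds at $y^1$, that is, on all of $(0,\infty)^k$.

Since $\Psi$ stays bounded when a single $y_i$ tends to infinity, $\nu\{t_i<0\}=0$ for each $i$. Consequently $(-1)^k\partial_1\cdots\partial_k\Psi\ge0$. But at $y=(1,\dots,1)$ this expression equals
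$$\lambda(\lambda-1)\cdots(\lambda-k+1)\,(p/2k)^k,$$
a product of non-zero factors of which exactly one is negative. ∎

**Theorem 4.** *Let $p,p'>0$, and suppose that $p'/p$ is not an integer. For every $\eta>0$ and all sufficiently large $n$, there is an $n$-dimensional normed space, at Banach–Mazur distance at most $1+\eta$ from $\ell_2^n$, that embeds in $L_{-p}$ but not in $L_{-p'}$.*

*Proof.* Put $\lambda=p'/p$ and $k=\lceil\lambda\rceil+1$. Split $x\in\mathbb R^n$ into $k$ blocks of coordinates $x_1,\dots,x_k$. For $0<\delta\le\eta$ define
$$\|x\|^{-p}=\frac1k\sum_{i=1}^k\big(|x|^2+\delta|x_i|^2\big)^{-p/2}. \tag{9}$$
For $n>p$ each summand belongs to $\mathcal P_p$, so this space embeds in $L_{-p}$. Also $|x|\le\|x\|\le\sqrt{1+\delta}\,|x|$.

Let $N_\delta$ be the functional (9) on $\mathbb R^k$, with one-dimensional blocks. As $\delta\to0$, the Hessian of $N_\delta^2$ tends to $2I$ uniformly off the origin. Fix $\delta$ so small that $N_\delta$ is a norm. It is even in each coordinate, and hence non-decreasing in their absolute values. Therefore $\|x\|=N_\delta(|x_1|,\dots,|x_k|)$ is a norm for all block sizes.

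We have $\|x\|^{-p'}=\Phi(|x_1|^2,\dots,|x_k|^2)$, where $\Phi=\Psi\circ L$ and
$$(Ls)_i=s_1+\dots+s_k+\delta s_i.$$
The map $L$ is invertible. If $\Phi$ were the Laplace transform of a positive measure, the same would be true of $\Psi$ on the open set $L((0,\infty)^k)$, contrary to Lemma 9. By Lemma 8, there is $d>\max(p,p')$ such that $\|x\|^{-p'}$ is not positive definite when all blocks have size $d$. For any $n\ge kd$, take blocks of size at least $d$ and apply Lemma 2(ii). ∎

Together with Lemma 2(i), this gives the following.

**Corollary 2.** *Let $k,l\in\mathbb N$. Every convex $k$-intersection body, in every dimension $n>\max(k,l)$, is an $l$-intersection body if and only if $k$ divides $l$.*

**Remark.** The proofs of Theorems 2 and 4 pass to a limit. They give no explicit value for $c(q,\varepsilon)$, and they do not determine the least dimension in which Theorem 4 holds.
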